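\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\newcommand{\prob}{\mathbf{Pr}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}

\title[Common roots of Bernoulli polynomials: a short proof]{On common roots of random Bernoulli polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Kozma and Zeitouni that $d+1$
polynomials of degree $n$ in $d$ variables, with independent random $\pm1$
coefficients, share a root with probability $O(1/n)$. The proof yields the
optimal bound $O(n^{-(d+1)/2})$.
\end{abstract}
\maketitle

\section{Introduction}
This note is about overdetermined polynomial systems whose coefficients are
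random signs. Fix $d\ge1$. For a vector $\vec j=(j_1,\dotsc,j_d)$ of
non-negative integers, put $|\vec j|=j_1+\dotsb+j_d$ and
$x^{\vec j}=x_1^{j_1}\dotsm x_d^{j_d}$. A \emph{random polynomial} of degree
$n$ is
\[
P(x)=\sum_{|\vec j|\le n}\epsilon_{\vec j}\,x^{\vec j},
\]
where the $\epsilon_{\vec j}$ are independent and uniform on $\{-1,1\}$.

\begin{thm}\label{thm:main}
Let $p(n,d)$ be the probability that $d+1$ independent copies
$P_1,\dotsc,P_{d+1}$ of $P$ have a common root in $\CC^d$. There is a constant
$c(d)<\infty$ such that, for every $n\ge1$,
\[
p(n,d)\le c(d)\,n^{-(d+1)/2}.
\]
\end{thm}

In particular $p(n,d)\le c(d)/n$, which is the main theorem of Kozma and
Zeitouni \cite{KZ}. The exponent $(d+1)/2$, which to our knowledge is new for
$d\ge2$, cannot be improved. Indeed, for odd $n$ the value $P(1,0,\dotsc,0)$
is a sum of an even number of signs, and so vanishes with probability of order
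$n^{-1/2}$.

The proof in \cite{KZ} is an induction on $d$. Its base case, also presented
in \cite[\S15]{NV}, sorts the roots by algebraic degree and invokes the sharp
inverse Littlewood--Offord theorem of Tao and Vu. Its induction step
distinguishes three types of roots, and uses B\'ezout's theorem, the projective
dimension theorem, and theorems of S\'ark\"ozy--Szemer\'edi and Hal\'asz. Of
these five theorems we keep only B\'ezout's, and there is no induction on $d$.
The point is that sorting by algebraic degree, applied to a single coordinate,
already works in every dimension. It shows that outside a fixed finite set,
$P$ vanishes at any given point with probability at most a large negative power
of $n$. This beats the B\'ezout count of irreducible components, whatever their
dimension.

Section \ref{sec:point} proves this one-point estimate, and section
\ref{sec:components} deduces the theorem. The individual steps have
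precedents, which we indicate where they occur.

\smallskip
{\it Convention}. The letter $\epsilon$, with any subscript, stands for
independent uniform signs. Constants implicit in $O(\cdot)$ depend only on $d$.

\section{Vanishing at a given point}\label{sec:point}
We start from a known inequality of the type introduced by Hal\'asz \cite{Hal};
see Ferber, Jain and Zhao \cite[\S1.2]{FJZ} for this form and its history. The
case $k=1$ is, up to a constant, the inequality of Erd\H{o}s \cite{E45}. The
standard Fourier proof is short enough to give in full.

\begin{lem}\label{lem:blocks}
Let $m,k\ge1$ and $z_1,\dotsc,z_N\in\CC$. Suppose that there are disjoint
$k$-element sets $B_1,\dotsc,B_m\subset\{1,\dotsc,N\}$ such that each family
$(z_j)_{j\in B_s}$ is linearly independent over $\QQ$. Then
\[
\prob\Big(\sum_{j=1}^N\epsilon_jz_j=0\Big)\le m^{-k/2}.
\]
\end{lem}

\begin{proof}
The additive group generated by the $z_j$ is isomorphic to some $\ZZ^r$, so we
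may regard the $z_j$ as vectors in $\ZZ^r$. Put
$f_s(\theta)=\prod_{j\in B_s}|\cos2\pi\langle z_j,\theta\rangle|$. By Fourier
inversion and the inequality of arithmetic and geometric means,
\[
\prob\Big(\sum_j\epsilon_jz_j=0\Big)
=\int_{[0,1]^r}\prod_{j=1}^N\cos2\pi\langle z_j,\theta\rangle\,d\theta
\le\int_{[0,1]^r} f_1\dotsm f_m
\le\frac1m\sum_{s=1}^m\int_{[0,1]^r} f_s^m.
\]
Fix $s$ and let $\theta$ be uniform on $[0,1]^r$. No non-trivial integer
combination of the $z_j$, $j\in B_s$, is zero. Hence the vector
$(\langle z_j,\theta\rangle \bmod 1)_{j\in B_s}$ has no non-trivial Fourier
coefficients, that is, it is uniform on $(\mathbb R/\ZZ)^k$. Using
$\cos u\le e^{-u^2/2}$ for $|u|\le\pi/2$, we get
\[
\int_{[0,1]^r} f_s^m=\Big(\frac1\pi\int_{-\pi/2}^{\pi/2}\cos^mu\,du\Big)^k
\le\Big(\frac{2}{\pi m}\Big)^{k/2}\le m^{-k/2}.\qedhere
\]
\end{proof}

For $k\ge2$, let $F_k$ be the set of $\xi\in\CC$ that have both of the
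following properties.
\begin{itemize}
\item[(a)] $\xi$ is algebraic over $\QQ$, of degree less than $k$.
\item[(b)] $\xi$ is a root of a non-zero polynomial with coefficients in
$\{-1,0,1\}$.
\end{itemize}
In the next lemma, finiteness is the classical argument also used for
\cite[Lemma 1]{KZ}. Blocks of consecutive powers were used over finite fields
in \cite{HPX,OS}, and taking the difference of two sign patterns is familiar
from work on irreducibility such as \cite{Kon}.

\begin{lem}\label{lem:point}
The set $F_k$ is finite. If $n\ge k$ and $x\in\CC^d\setminus(F_k)^d$, then
\[
\prob(P(x)=0)\le\lfloor n/k\rfloor^{-k/2}.
\]
\end{lem}

\begin{proof}
Let $\xi\in F_k$. The polynomial in (b) has leading coefficient $\pm1$, and it
has no root of modulus $\ge2$, since there its leading term outweighs all the
others together. The monic minimal polynomial of $\xi$ divides it, and therefore
has integer coefficients (Gauss's lemma) and roots of modulus less than $2$. As
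its degree is less than $k$, its coefficients are at most $3^k$ in absolute
value. This leaves finitely many possibilities for $\xi$.

Now let $\xi$ be a coordinate of $x$ outside $F_k$, and put
$m=\lfloor n/k\rfloor$. The numbers $\xi,\xi^2,\dotsc,\xi^n$ occur among the
monomials $x^{\vec j}$ in $P(x)$.

If (a) fails, then $\xi\ne0$ and $1,\xi,\dotsc,\xi^{k-1}$ are linearly
independent over $\QQ$. The same then holds for each of the $m$ blocks
$\xi^{sk+1},\dotsc,\xi^{sk+k}$, $0\le s<m$, and lemma \ref{lem:blocks} gives
the bound.

If (b) fails, then the $2^n$ sums $\pm\xi\pm\xi^2\pm\dotsb\pm\xi^n$ are
distinct, because half the difference of two of them is the value at $\xi$ of a
polynomial as in (b). Conditioning on the remaining coefficients of $P$ gives
$\prob(P(x)=0)\le2^{-n}\le2^{-mk}\le m^{-k/2}$.
\end{proof}

\section{Irreducible components and proof of Theorem \ref{thm:main}}
\label{sec:components}
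We use B\'ezout's inequality in the following form \cite[Theorem 1]{H83}; see
also \cite[\S8.4]{Ful}.

\medskip
\noindent{\em The common zero set in $\CC^d$ of $i$ polynomials of degree at
most $n$, where $n\ge1$, has at most $n^i$ irreducible components, counting
those of all dimensions.}

\medskip
\noindent It provides a union bound over an arbitrary set of points, at a cost
polynomial in $n$. Isolated roots are counted this way in \cite{KZ}. Exposing
the equations one at a time and testing every component is a standard device,
found in Poonen's sieve \cite[Lemma 2.6]{Poo} and in the work of Ono and
Swaminathan \cite{OS} on smoothness of hypersurfaces with $\pm1$ coefficients.

\begin{lem}\label{lem:union}
Let $S\subset\CC^d$, and suppose that $\prob(P(x)=0)\le\delta$ for every
$x\in S$. Then
\[
\prob(P_1,\dotsc,P_{d+1}\text{ have a common root in }S)\le(d+1)n^d\delta.
\]
\end{lem}

\begin{proof}
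Let $Z_i$ be the common zero set of $P_1,\dotsc,P_i$, with $Z_0=\CC^d$. For
$0\le i\le d$, let $E_i$ be the event that $P_{i+1}$ vanishes identically on
some irreducible component of $Z_i$ that meets $S$. Condition on
$P_1,\dotsc,P_i$ and choose a point of $S$ in each component that meets $S$.
There are at most $n^i$ chosen points, and on $E_i$ the independent polynomial
$P_{i+1}$ vanishes at one of them. Thus $\prob(E_i)\le n^i\delta\le n^d\delta$.

It remains to see that a common root $x\in S$ forces one of the $E_i$. Take a
component $V_{d+1}$ of $Z_{d+1}$ through $x$ and then, for $i=d,\dotsc,0$, a
component $V_i$ of $Z_i$ containing $V_{i+1}$. We obtain $d+2$ irreducible
varieties
\[
x\in V_{d+1}\subseteq V_d\subseteq\dotsb\subseteq V_0=\CC^d.
\]
A strict inclusion raises the dimension, so $V_i=V_{i+1}$ for some $i$. Then
$P_{i+1}$ vanishes on $V_i$, and $E_i$ occurs.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
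Take $k=3d+1$. By enlarging $c(d)$ we may assume that $n\ge k$. By lemmas
\ref{lem:point} and \ref{lem:union}, a common root outside $(F_k)^d$ exists
with probability at most
\begin{equation}\label{eq:outside}
(d+1)n^d\lfloor n/k\rfloor^{-k/2}=O(n^{d-k/2}),
\end{equation}
and $d-k/2=-(d+1)/2$.

The set $(F_k)^d$ is finite and does not depend on $n$. The origin is never a
root, as $P(0)=\pm1$. At any other point $x$ at least $n$ monomials are
non-zero, so lemma \ref{lem:blocks}, with blocks of size one, gives
$\prob(P(x)=0)\le n^{-1/2}$. By independence of the $P_i$, a common root in
$(F_k)^d$ exists with probability at most $|F_k|^d\,n^{-(d+1)/2}$. Adding the
two bounds proves the theorem.
\end{proof}

\begin{rem*}
The same lemmas identify the leading term. With
$q_n=\prob(\epsilon_0+\dotsb+\epsilon_n=0)$,
\begin{equation}\label{eq:leading}
p(n,d)=2d\,q_n^{d+1}+O(n^{-d-1}).
\end{equation}
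To see this, take $k=4d+2$, so that (\ref{eq:outside}) is $O(n^{-d-1})$. Let
$e_1,\dotsc,e_d$ be the standard basis, and let $x\in(F_k)^d$ differ from $0$
and from every $\pm e_i$. If $x$ has two non-zero coordinates, then at least
$n^2/2$ monomials are non-zero at $x$. Otherwise its one non-zero coordinate is
irrational, because the rational elements of $F_k$ are $0,\pm1$. Lemma
\ref{lem:blocks}, with blocks of size one or two respectively, gives
$\prob(P(x)=0)=O(1/n)$. So these points contribute $O(n^{-d-1})$ in total.

At each of the $2d$ points $\pm e_i$, the polynomial $P$ vanishes with
probability $q_n$, and at any two of them with probability $O(1/n)$. For two
points on different axes, condition on the constant coefficient. For $e_i$ and
$-e_i$, note that the coefficients of the even powers of $x_i$ and those of the
odd powers must separately sum to zero. Inclusion--exclusion now gives
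(\ref{eq:leading}).

Thus $p(n,d)\sim2d\,(2/(\pi n))^{(d+1)/2}$ for odd $n$, and
$p(n,d)=O(n^{-d-1})$ for even $n$. For $d=1$ this recovers the asymptotic
$4/(\pi n)$ of \cite[Theorem 2]{KZ} (in the arXiv version of that statement the
two parities are interchanged).
\end{rem*}

\end{document}
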